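# Exact and nonlinearly stable semi-vortices of arbitrary vorticity under spin-orbit coupling and spatially growing repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct self-trapped states with vorticities $(S,S+1)$, for every integer $S\ge0$, in a binary Bose-Einstein condensate with Rashba spin-orbit (SO) coupling and a contact repulsion that grows towards the periphery, and we prove their nonlinear stability. For the modulation profile $r^{-2S}e^{r^2}$ the states are obtained in closed form, at any SO strength if a Zeeman splitting is adjusted. Under an explicit condition, each is the unique minimizer of the energy at fixed norm and angular momentum. Without the Zeeman term the condition is $(S+1)(1-\gamma)^2<2\gamma$, where $\gamma<1$ is the ratio of cross- to self-repulsion. In particular, the known exact semi-vortex ($S=0$) is nonlinearly stable for $2-\sqrt3<\gamma<1$. For the smooth profile $e^{r^2}$, where simulations had found stability only up to $S=5$, we prove that every $S$ is stable in infinitely many intervals of the chemical potential, for any SO strength and any $0<\gamma\le1$. Exact stable three-dimensional solitons of every vorticity are obtained too.

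## I. Introduction

Multidimensional solitons are hard to stabilize. Cubic attraction exposes them to collapse [1], and those which carry vorticity also tend to split. Two remedies are relevant here. One is a repulsive nonlinearity whose strength grows rapidly with the distance from the center [2]. The other is SO coupling in a binary Bose-Einstein condensate (BEC), which supports two-dimensional (2D) semi-vortices (SVs), with vorticities $0$ and $1$ in the two components [3].

Zhong *et al.* [4] combined the two mechanisms. For the anti-Gaussian profile $e^{r^2}$ they found an exact SV on the curve $\lambda^2=(1-\gamma)(2-\gamma)/4$, where $\lambda$ is the SO strength. Its stability at $\gamma<1$ was inferred from numerical calculations. Excited states, with vorticities $(S,S+1)$, were available only numerically and were found to be stable up to $S=5$.

Other simulations have produced stable excited SVs with modulated dipolar repulsion [5], with spatially confined SO coupling [6], and, at least up to $S=6$, with opposite signs of self-interaction in the two components [7]. In a harmonic trap with a magnetic-field gradient, the *linear* problem has exact ground states of any vorticity, whose nonlinear continuations were studied numerically [8]. Three-dimensional (3D) SO-coupled solitons have been constructed by variational and numerical methods [9]. Exact nonlinear vortices of arbitrary charge are known in single-component models with tailored modulation [10]. On the rigorous side, Inui [11] proved the existence of SVs of every vorticity in the attractive system, and noted that their uniqueness and stability remain open.

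Our aim is to remove the restriction on the vorticity in the repulsive system and to establish stability by proof. We are not aware of earlier exact self-trapped SO-coupled states with $S\ge1$ or in 3D, or of a proof of nonlinear stability for any SV in this system.

Section II introduces the model and a stability criterion. The exact 2D solitons and their stability are the subject of Section III. Section IV treats excited states in the unmodified model of Ref. [4]. Exact 3D solitons are given in Section V, and Section VI summarizes the results and their limitations.

## II. The model

The spinor $\psi=(\psi_+,\psi_-)$ obeys the scaled Gross-Pitaevskii equations

$$
i\partial_t\psi_\pm=-\tfrac12\nabla^2\psi_\pm\pm\lambda D^\mp\psi_\mp\mp Z\psi_\pm+g(r)\left(|\psi_\pm|^2+\gamma|\psi_\mp|^2\right)\psi_\pm . \tag{1}
$$

Here $D^\pm=\partial_x\pm i\partial_y$, $\lambda>0$, $Z$ is the Zeeman splitting, and $g$ is either $e^{r^2}$ or $r^{-2S}e^{r^2}$. The model of Ref. [4] has $Z=0$ and $g=e^{r^2}$. All stability statements assume $0<\gamma\le1$.

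Let $H_0$ be the linear operator in Eq. (1), and let $n_\pm=|\psi_\pm|^2$. The dynamical invariants are the norm $N=\|\psi\|^2$, the angular momentum $M=\langle\psi,\hat M\psi\rangle$ with $\hat M=-i\partial_\theta+\sigma_z/2$, and the energy

$$
E=\langle\psi,H_0\psi\rangle+E_{\rm N}[n],\qquad E_{\rm N}[n]=\tfrac12\int g\,(n_+^2+n_-^2+2\gamma n_+n_-)\,d\mathbf r .
$$

The energy space is $\mathcal X=H^1\cap L^4(g\,d\mathbf r)$. By the Cauchy-Schwarz inequality,

$$
\int(1+r^4)|\psi|^2d\mathbf r\le C\Big(\int g|\psi|^4d\mathbf r\Big)^{1/2}. \tag{2}
$$

Hence $\mathcal X$ is compactly embedded in $L^2((1+r^2)d\mathbf r)$. It follows that $N$, $M$, and the SO and Zeeman energies are continuous under weak convergence in $\mathcal X$.

By a *solution* of Eq. (1) we mean a weak solution in $\mathcal X$ which conserves $N$ and $M$ and has $E(t)\le E(0)$. A global solution exists for every input in $\mathcal X$. Indeed, Galerkin approximations in rotation-invariant spaces of smooth functions, compactly supported in $r>0$, conserve $N$, $M$ and $E$. They are therefore bounded in $\mathcal X$, and the compactness just noted allows passage to the limit. Uniqueness is not needed, because our statements apply to all such solutions.

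An *SV of order $S$* is a stationary state $e^{-i\mu t}\phi$ with $\hat M\phi=j_0\phi$, where $j_0=S+1/2$. We call it *nonlinearly stable* if, for every $\varepsilon_0>0$, all solutions that start sufficiently close to $\phi$ in $\mathcal X$ satisfy $\inf_\varphi\|\psi(t)-e^{i\varphi}\phi\|_{\mathcal X}<\varepsilon_0$ for all $t\ge0$. No symmetry is imposed on the perturbation.

The SV induces the potential $V={\rm diag}(V_+,V_-)$, with $V_\pm=g(|\phi_\pm|^2+\gamma|\phi_\mp|^2)$. Define

$$
L=H_0+V-\mu,\qquad L_\Omega=L-\Omega(\hat M-j_0).
$$

Both operators annihilate $\phi$. The following criterion combines convexity in the densities, as used for rotating gases by Seiringer [12], with the argument of Cazenave and Lions [13].

**Criterion.** *Suppose that, for some real $\Omega$,*

$$
\langle\psi,L_\Omega\psi\rangle\ge0\ \text{ on }\mathcal X,\quad\text{with equality only for multiples of }\phi . \tag{3}
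$$

*Then $\phi$ is, up to a phase, the unique minimizer of $E$ at its values of $N$ and $M$, and it is nonlinearly stable.*

To prove this, put $G=E-\mu N-\Omega(M-j_0N)$ and $\delta n_\pm=|\psi_\pm|^2-|\phi_\pm|^2$. Since $E_{\rm N}$ is quadratic in the densities, we have the exact identity

$$
G[\psi]-G[\phi]=\langle\psi,L_\Omega\psi\rangle+E_{\rm N}[\delta n].
$$

Both terms are nonnegative, and they vanish together only for $\psi=e^{i\varphi}\phi$. This proves the first claim.

By Eq. (2), any minimizing sequence for $G$ is bounded in $\mathcal X$, so a subsequence converges weakly. The kinetic energy and each of the three quartic terms are lower semicontinuous, and the other terms converge. The limit is therefore some $e^{i\varphi}\phi$, and each term converges separately, which makes the convergence strong in $\mathcal X$. If stability failed, there would be solutions with $\psi_k(0)\to\phi$ and with $\psi_k(t_k)$ bounded away from the orbit of $\phi$. This is impossible, since $G[\psi_k(t_k)]\le G[\psi_k(0)]\to G[\phi]$.

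Note that $\Omega$ is only a Lagrange multiplier. No rotation is applied to the condensate.

## III. Exact semi-vortex solitons

### A. The solution for arbitrary vorticity

Take $g=r^{-2S}e^{r^2}$, and set $w=x+iy$ and $\epsilon=1-\gamma\ne0$. We look for the solution in the form

$$
\phi_+=\frac{c}{\sqrt2}\,w^Se^{-r^2/2},\qquad \phi_-=-\frac1{\sqrt2}\,w^{S+1}e^{-r^2/2}. \tag{4}
$$

Although $g$ is singular at the center for $S\ge1$, the energy is finite and the induced potentials are smooth:

$$
V_+=\tfrac12(c^2+\gamma r^2),\qquad V_-=\tfrac12(\gamma c^2+r^2).
$$

Substitution in Eq. (1) gives

$$
\begin{aligned}
\mu&=S+1-Z+\tfrac12c^2-\tfrac12\epsilon r^2-(\lambda/c)(2S+2-r^2),\\
\mu&=S+2+Z+\tfrac12\gamma c^2-\lambda c .
\end{aligned}
$$

Thus Eq. (4) is an exact solution when

$$
c=\frac{2\lambda}{\epsilon},\qquad Z=\frac{2\lambda^2}{\epsilon}-\frac{1+\epsilon(S+1)}2,\qquad \mu=\frac{c^2}2+\gamma(S+1)-Z. \tag{5}
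$$

Its norm, and the share of the norm carried by $\phi_-$, are

$$
N=\frac\pi2S!\,(c^2+S+1),\qquad F=\frac{S+1}{c^2+S+1}.
$$

With $Z$ chosen as in Eq. (5), both $\lambda$ and $\gamma$ are free. The case $Z=0$ corresponds to

$$
\lambda^2=\tfrac14(1-\gamma)\left[1+(S+1)(1-\gamma)\right], \tag{6}
$$

and for $S=0$ this is the solution of Ref. [4].

### B. Nonlinear stability

We now show that *for $0<\gamma<1$ the soliton (4) satisfies the criterion (3), and hence is nonlinearly stable, whenever*

$$
8\gamma\lambda^2>(S+1)(1+\gamma)(1-\gamma)^2 . \tag{7}
$$

Introduce the two independent oscillator annihilation operators $a=(D^++w)/2$ and $b=(D^-+w^*)/2$. They satisfy

$$
\tfrac12(-\nabla^2+r^2)=a^\dagger a+b^\dagger b+1,\qquad -i\partial_\theta=b^\dagger b-a^\dagger a,\qquad D^+=a-b^\dagger .
$$

As $L$ commutes with $\hat M$, it suffices to consider $\psi=(u,v)$ with $\hat M\psi=(j_0+\ell)\psi$ and integer $\ell$. By Eq. (5), the diagonal entries of $L$ in this sector are

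$$
L_{++}=-\tfrac\epsilon2\nabla^2+\gamma(2a^\dagger a+\ell),\qquad L_{--}=\tfrac\epsilon2c^2+2a^\dagger a+\ell .
$$

Because $\|\nabla u\|=\|D^+u\|$ and $\lambda=\epsilon c/2$, the SO term completes a square, in the manner of Bogomol'nyi [14]:

$$
\langle\psi,L\psi\rangle=\tfrac\epsilon2\|D^+u-cv\|^2+2\gamma\|au\|^2+2\|av\|^2+\ell\left(\gamma\|u\|^2+\|v\|^2\right). \tag{8}
$$

We choose

$$
\Omega=\gamma+\epsilon F,\qquad K=2+\frac{\epsilon}{2\gamma},\qquad\vartheta=KF .
$$

Condition (7) is equivalent to $\vartheta<1$. Applying the Cauchy-Schwarz inequality to $b^\dagger u+cv=au-(D^+u-cv)$ gives

$$
\frac\epsilon K\|b^\dagger u+cv\|^2\le\frac\epsilon2\|D^+u-cv\|^2+2\gamma\|au\|^2 .
$$

Therefore

$$
\langle\psi,L_\Omega\psi\rangle\ge\frac\epsilon K\|b^\dagger u+cv\|^2+2\|av\|^2+\epsilon\ell\left[(1-F)\|v\|^2-F\|u\|^2\right]. \tag{9}
$$

Let $|n,k\rangle$ be the number states of $a$ and $b$. The right-hand side of Eq. (9) couples the amplitude of $v$ on $|n,k\rangle$ only to that of $u$ on $|n,k-1\rangle$, where $k=S+1+\ell+n\ge0$. For $k=0$ the latter amplitude is set to zero. Up to the factor $\epsilon/K$, the matrix of each block is

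$$
Q=\begin{pmatrix}k-\vartheta\ell&c\sqrt k\\ c\sqrt k&c^2+K(1-F)(\ell+\nu n)\end{pmatrix},\qquad \nu=\frac2{\epsilon(1-F)}>2 .
$$

The entry $k-\vartheta\ell$ is positive. This is clear for $\ell<0$, while for $\ell\ge0$ it equals $S+1+n+(1-\vartheta)\ell$. Using $Fc^2=(1-F)(S+1)$, we find

$$
\frac{\det Q}{K(1-F)}=\big[(1-\vartheta)\ell(\ell+n)+nk\big]+(\nu-1)\,n\,(k-\vartheta\ell).
$$

The square bracket is nonnegative. Indeed, $\ell(\ell+n)$ is negative only for $-n<\ell<0$, and then $|\ell|<n$ and $0<\ell+n<k$. Hence $\det Q>0$ for $n\ge1$. For $n=0$ the right-hand side is $(1-\vartheta)\ell^2$.

All blocks are thus positive definite except the one with $n=\ell=0$. That block is nonnegative, and its only null direction is the soliton (4). This proves Eq. (3).

For any $S$ and any $0<\gamma<1$, condition (7) holds once the SO coupling is strong enough. In the absence of the Zeeman term, Eq. (6) reduces it to $(S+1)(1-\gamma)^2<2\gamma$, that is,

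$$
\frac{S+2-\sqrt{2S+3}}{S+1}<\gamma<1 . \tag{10}
$$

This interval is nonempty for every $S$. For the exact SV of Ref. [4] it is $2-\sqrt3<\gamma<1$. Its lower edge is $1/2$ for $S=3$ and $2/3$ for $S=11$.

### C. The exact ground state

*For $S=0$, $0<\gamma<1$ and $4\gamma\lambda^2>1-\gamma^2$, the soliton (4) is the unique ground state at its norm, with no constraint on $M$.*

To see this, take $\Omega=0$ and write Eq. (8) as

$$
\langle\psi,L\psi\rangle=\tfrac\epsilon2\|D^+u-cv\|^2+\gamma\langle u,(a^\dagger a+b^\dagger b)u\rangle+\langle v,(a^\dagger a+b^\dagger b-1)v\rangle .
$$

Let $v_0$ be the amplitude of $v$ on $|0,0\rangle$, and $u_1$ that of $u$ on $|1,0\rangle$. The form is a sum of nonnegative terms and of

$$
\tfrac\epsilon2|u_1-cv_0|^2+\gamma|u_1|^2-|v_0|^2 .
$$

The last expression is positive definite when $c^2>2/\epsilon+1/\gamma$, which is the stated inequality. A null vector must then have $u\propto e^{-r^2/2}$ and $v=D^+u/c$. So Eq. (3) holds with $\Omega=0$.

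## IV. Excited states under the anti-Gaussian modulation

### A. Stability windows

We return to the model of Ref. [4], with $g=e^{r^2}$ and $Z=0$. The spectrum of $H_0$ starts at $-\lambda^2/2$, and we parametrize the chemical potential as

$$
\mu=-\frac{\lambda^2}2+\frac{p^2}2,\qquad p=\frac\lambda\kappa,\qquad\kappa\ge1 .
$$

*Fix any $\lambda>0$, $0<\gamma\le1$ and $S\ge0$. An SV of order $S$ which satisfies Eq. (3), and hence is nonlinearly stable, exists in the following cases:*

*(a) for all $\kappa\ge\kappa_0$ with $|\sin\pi\kappa|\le\delta_0$, where $\kappa_0$ and $\delta_0>0$ depend only on $\lambda$, $\gamma$ and $S$;*

*(b) for $\gamma=1$ and any fixed $\delta_1>0$, at all sufficiently large $\kappa$ such that*

$$
(-1)^S\sin\pi\kappa\ge-\frac1{2S+1}+\delta_1 .
$$

The proof shows that the induced potential acts as a distant wall, and that the levels inside it are convex in the angular momentum. Such convexity is known to favor multiple vortices in steep scalar traps [15]. With SO coupling, the levels contain an alternating term of the same order, which is why the result is stated for windows of $\kappa$. Below, $C$ denotes positive constants independent of $\kappa$.

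In the sector $\hat M=j$ we write $\psi_\pm=(2\pi r)^{-1/2}f_\pm(r)e^{i(j\mp1/2)\theta}$. Then $H_0+\lambda^2/2$ acts on $f=(f_+,f_-)$ as $\frac12A_j^\dagger A_j$, where

$$
A_j=\partial_r+\lambda\tau-\frac jr\sigma_z,\qquad\tau=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$

$$
A_j^\dagger A_j=-(\partial_r+\lambda\tau)^2+W_j,\qquad W_j=\frac{j^2-j\sigma_z}{r^2}+\frac{2\lambda j}r\sigma_x . \tag{11}
$$

As for a Rashba quantum dot [16], the free regular solutions are built from Bessel functions:

$$
\Phi_j(s)=\sqrt s\,\big(J_{j-1/2}(s),\,-J_{j+1/2}(s)\big),\qquad A_j\Phi_j(kr)=(\lambda-k)\,\tau\,\Phi_j(kr). \tag{12}
$$

Since $|\Phi_j(s)|^2\to2/\pi$ as $s\to\infty$, the trial function

$$
\cos(\pi r/2R')\,\Phi_j(\lambda r),\qquad r<R', \tag{13}
$$

gives $\frac12A_j^\dagger A_j$ the mean value $[\pi^2/8+o(1)]/R'^2$ as $R'\to\infty$ at fixed $j$.

### B. The soliton and its induced potential

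We first construct an SV with $L\ge0$ in its own sector, using a rank-deficiency argument familiar from semidefinite optimization [17]. Take three spinors $\phi^{(i)}\in\mathcal X$ in the sector $j_0$, with real radial profiles, and minimize

$$
\sum_{i=1}^3\langle\phi^{(i)},(H_0-\mu)\phi^{(i)}\rangle+E_{\rm N}[n],\qquad n_\pm=\sum_{i=1}^3|\phi^{(i)}_\pm|^2 .
$$

A minimizer exists by the compactness of Section II. It is nonzero, because a small multiple of the function (13) with large $R'$ gives a negative value. The three spinors are smooth and solve the same linear equation, $L\phi^{(i)}=0$.

A regular solution of this equation is determined by its value at one sufficiently small radius, since $L$ is positive in a small disk with the Dirichlet condition. The regular solutions therefore span at most two dimensions, and an orthogonal transformation of the triple makes $\phi^{(3)}=0$. Varying $\phi^{(3)}$ then shows that $L\ge0$ in the sector $j_0$. The spinor $\phi=\phi^{(1)}+i\phi^{(2)}$ has the same densities as the triple and is the required SV.

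Put $P=e^{r^2}|\phi|^2$, so that $\gamma P\le V_\pm\le P$. The operator $H_0+\lambda^2$ equals $\frac12(-i\nabla+\lambda\boldsymbol\Sigma)^2$ with $\boldsymbol\Sigma=(-\sigma_y,\sigma_x)$. As $\mu\le0$, Kato's inequality gives

$$
\nabla^2|\phi|\ge2(\gamma P-\lambda^2)|\phi| . \tag{14}
$$

In the disk of radius $h=1/(1+r)$ around a point $\mathbf r$, the function $Ce^{-r^2/2}h/(h^2-|\mathbf r'-\mathbf r|^2)$ of $\mathbf r'$ is a supersolution of Eq. (14) for large $C$. The Keller-Osserman comparison [18] then yields

$$
P\le C(1+r^2). \tag{15}
$$

Next we use the positivity of $L$. Let $f$ be the radial profile of $\phi$, and let $0<h\le r/2$. Take a trial function equal to $f$ on one side of the radius $r$, and continue it on the other side as

$$
\max\{1-|r'-r|/h,\,0\}\;e^{-\lambda\tau(r'-r)}f(r).
$$

After integration by parts, the unchanged part contributes $\pm{\rm Re}\,f^\dagger A_{j_0}f$, evaluated at $r$, to the form of $2L$. The continuation contributes at most $|f|^2[h(1/h+2j_0/r)^2+2h\sup P]$. The sum is nonnegative for both choices of the side. Since $P=e^{r^2}|f|^2/(2\pi r)$, we obtain

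$$
|P'-2rP|\le\Big(\frac2h+\frac Cr+4h\sup_{|r'-r|\le h}P\Big)P . \tag{16}
$$

With $h=\min(r/2,1/r)$, Eqs. (15) and (16) show that $P>0$ for $r>0$ and $|(\ln P)'|\le C(r+1/r)$. For large $r$ we may then take $h=8/r$ and bound the supremum by $CP(r)$, which gives

$$
\big(\ln(P/r^2)\big)'\ge\tfrac74r-C(1+P)/r .
$$

Hence there are $r_0$ and $\delta>0$, independent of $\kappa$, such that $(\ln(P/r^2))'\ge r$ whenever $r\ge r_0$ and $P\le\delta r^2$.

Let $R$ be the first radius $r\ge r_0$ at which $P\ge\delta r^2$. It is finite, and

$$
P\ge\delta r^2\qquad(r\ge R). \tag{17}
$$

Moreover, $R\to\infty$ as $\kappa\to\infty$. Otherwise $p^2/2$ would be bounded below by the lowest eigenvalue of $H_0+\lambda^2/2$ with the potential $\gamma\delta r^2$ outside a fixed disk, and that eigenvalue is positive.

Integrating the differential inequality gives $P\le\delta r^2e^{-(R^2-r^2)/2}$ for $r_0\le r\le R$. For $r<r_0$ we have $P\le CP(r_0)$. This follows from the bound on $(\ln P)'$ down to a small fixed radius, and from the maximum principle for Eq. (14) inside it. Thus

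$$
P\le CR^2e^{-R(R-r)/2}\qquad(r\le R). \tag{18}
$$

### C. The effective boundary condition

Let $e_j$ be the lowest eigenvalue of $\frac12A_j^\dagger A_j+V$, so that $e_{j_0}=p^2/2$. The criterion (3) requires this level to be simple, and

$$
e_{j_0+\ell}-e_{j_0}>\Omega\ell\qquad\text{for all }\ell\ne0 . \tag{19}
$$

Consider any sequence $\kappa\to\infty$ along which $(-1)^S\sin\pi\kappa\to\chi$, where either $\chi=0$, or $\gamma=1$ and $\chi>-1/(2j_0)$. To prove (a) and (b), it suffices to verify the two requirements along a subsequence of each such sequence.

Introduce the layer coordinate $\xi=R(r-R)$. By Eq. (15) and the radial equation, $R^{-2}V$ and its $\xi$-derivative are locally bounded. We pass to a subsequence for which $R^{-2}V\to U(\xi)={\rm diag}(U_+,U_-)$ locally uniformly. Then $0\le U\le Ce^{\xi/2}$ for $\xi\le0$, and $U\ge\gamma\delta$ for $\xi\ge0$.

Each equation $\ddot Y_\pm=2U_\pm Y_\pm$, with the dot denoting $d/d\xi$, has one solution that decays at $+\infty$, up to a factor. It is positive, convex and decreasing, and we normalize it by

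$$
Y_\pm=\xi_\pm-\xi+O(e^{\xi/4}),\qquad \dot Y_\pm=-1+O(e^{\xi/4})\qquad(\xi\to-\infty).
$$

This defines $\Xi={\rm diag}(\xi_+,\xi_-)$. For $\gamma=1$ we have $\xi_+=\xi_-$.

Set $T=R^{1/4}$ and delete $V$ in the region $\xi<-T$. By Eq. (18), this shifts all eigenvalues by less than any power of $1/R$. Let $f$ be a real eigenfunction of the modified operator, with eigenvalue $q^2/2>0$, where

$$
qR\le\pi,\qquad|j|\le C_1R,\qquad C_1=8+2\lambda^2 . \tag{20}
$$

Both $j$ and $q$ may vary along the sequence, and $W_j$ is bounded for $r\ge R/2$. The function $Y(\xi)=e^{\lambda\tau\xi/R}f(R+\xi/R)$ solves $\ddot Y=\mathcal UY$, with the symmetric matrix

$$
\mathcal U=R^{-2}e^{\lambda\tau\xi/R}(2V+W_j-q^2)e^{-\lambda\tau\xi/R}\to2U .
$$

Normalize $|Y(0)|^2+|\dot Y(0)|^2=1$. For $\xi\ge0$ we have $\mathcal U\ge\gamma\delta$, so $Y$ decays exponentially, uniformly in $R$. Every limit of $Y$ is therefore $(d_+Y_+,d_-Y_-)$ with a vector $d\ne0$. On $[-T,0]$ we have $\|\mathcal U\|\le C(e^{\xi/2}+R^{-2})$, and Gronwall's inequality gives $|Y|\le C(1+|\xi|)$.

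Let $\tilde f$, and correspondingly $\tilde Y$, be the continuation of $f$ from $\xi<-T$ as a solution with $V=0$. By dominated convergence,

$$
\begin{aligned}
\dot{\tilde Y}(0)&=\dot Y(0)-\int_{-T}^0\mathcal UY\,d\xi+O(T^2/R^2)\to-d,\\
\tilde Y(0)&=Y(0)+\int_{-T}^0\xi\,\mathcal UY\,d\xi+O(T^3/R^2)\to\Xi d .
\end{aligned}
$$

The matrix $\Xi$ does not depend on the choice of $j$ and $q$. Uniformly in the range (20), the free solution thus obeys

$$
\tilde f(R)=-R^{-1}\,[\Xi+o(1)]\,(A_j\tilde f)(R). \tag{21}
$$

### D. The energy levels

Write $\Phi_j(s)=\rho\,(\cos\alpha,-\sin\alpha)$. The Bessel recurrences give

$$
\alpha'=1-\eta,\qquad\eta=\frac js\sin2\alpha,\qquad\frac{\rho'}\rho=\frac js\cos2\alpha,\qquad(s\rho^2\alpha')'=\rho^2 .
$$

Hence $\alpha'=(s\rho^2)^{-1}\int_0^s\rho^2ds'>0$. For $s=\lambda R+O(1)$ and $|j|\le C_1R$ the ratio $\rho'/\rho$ is bounded, so $1/(CR)\le\alpha'\le C$ there.

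The regular free solution is $\tilde f=X_+-X_-$, with $X_\pm=c_\pm\Phi_j((\lambda\pm q)r)$. By Eq. (12), condition (21) becomes

$$
X_+-X_-=\frac qR\,[\Xi+o(1)]\,\tau\,(X_++X_-)\qquad\text{at }r=R .
$$

Thus $X_+$ and $X_-$ are nearly equal at $r=R$. Computing the small angle between them, with $\alpha_\pm=\alpha(\lambda R\pm qR)$, we find

$$
\alpha_+-\alpha_-=m\pi-\frac{2q}R\left[\xi_+\sin^2\alpha_++\xi_-\cos^2\alpha_++o(1)\right] \tag{22}
$$

for some bounded integer $m$. The left-hand side is at least $2q/C$, so $m\ge1$.

Integrating $ds=d\alpha/(1-\eta)$ gives the exact relation

$$
2qR=\alpha_+-\alpha_-+\int_{\alpha_-}^{\alpha_+}\eta\,d\alpha+\int_{\alpha_-}^{\alpha_+}\frac{\eta^2}{1-\eta}\,d\alpha . \tag{23}
$$

The integration range has length $m\pi+O(R^{-2})$, and $s=\lambda R+O(1)$ in it. The first integral is therefore $O(|j|/R^2)$, and the second is at least $j^2/(CR^2)$. Throughout the range (20),

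$$
2qR\ge m\pi+\frac{j^2/C-C|j|}{R^2}. \tag{24}
$$

Now fix $j$. The trial function (13) with $R'=R-T/R$ shows that the lowest level has $m=1$. Conversely, $m=1$ implies $2qR\to\pi$ and $c_-/c_+\to-1$. By the bounds on $Y$, the share of the norm in $\xi>-T$ tends to zero. Every eigenfunction with $m=1$ is therefore asymptotically parallel in $L^2$ to the function (13), so no two of them are orthogonal. The lowest level is thus simple, with a gap of order $R^{-2}$. It remains simple when the deleted part of $V$ is restored.

At fixed $j$, the Bessel asymptotics give $\alpha(s)=s-\pi j/2+O(1/s)$ modulo $\pi$. Define

$$
\chi_j=\cos(2\lambda R-\pi j)=(-1)^{j-1/2}\sin2\lambda R .
$$

For $m=1$ we have $\sin^2\alpha_+=(1+\chi_j)/2+o(1)$. Expanding $1/s$ about $s=\lambda R$, we obtain, with errors $o(R^{-2})$,

$$
\int\eta\,d\alpha=-\frac{j}{\lambda^2R^2}\int_{-\pi/2}^{\pi/2}s'\sin(2\lambda R-\pi j+2s')\,ds'=-\frac{\pi j\chi_j}{2\lambda^2R^2},\qquad
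\int\frac{\eta^2\,d\alpha}{1-\eta}=\frac{\pi j^2}{2\lambda^2R^2}.
$$

Equations (22) and (23) now yield

$$
e_j=\frac{\pi^2}{8R^2}+\omega\Big\{j^2-\big[j+\lambda^2(\xi_+-\xi_-)\big]\chi_j-\lambda^2(\xi_++\xi_-)+o(1)\Big\},\qquad\omega=\frac{\pi^2}{8\lambda^2R^4}. \tag{25}
$$

For $j=j_0$ this gives $2pR=\pi+O(R^{-2})$, that is, $2\lambda R=\pi\kappa+O(1/R)$. Hence $\chi_{j_0+\ell}\to(-1)^\ell\chi$. In both cases under consideration, $(\xi_+-\xi_-)\chi=0$.

### E. Verification of the criterion

Choose $\Omega=\omega(2j_0+\chi_*)$, with $\chi_*=\min(\chi,0)$. We check Eq. (19) in three ranges of $j=j_0+\ell$.

For $|j|\ge C_1R$, Eq. (11) gives $W_j\ge j^2/(2r^2)-4\lambda^2$. Together with Eq. (17), this implies

$$
e_j\ge\min\Big\{\frac{j^2}{4R^2},\ \sqrt{\gamma\delta}\,|j|\Big\}-2\lambda^2\ge\frac{|j|}R ,
$$

which exceeds $e_{j_0}+\Omega|\ell|$ for large $R$.

For $j_1\le|j|\le C_1R$, with a large constant $j_1$, there are two possibilities. If $qR>\pi$, then $e_j-e_{j_0}\ge R^{-2}$, while $\Omega|\ell|=O(R^{-3})$. Otherwise Eq. (24) gives $e_j-e_{j_0}\ge(j^2/C-C|j|)/R^4>\Omega|\ell|$.

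For the finitely many remaining sectors, Eq. (25) gives

$$
\frac{e_{j_0+\ell}-e_{j_0}-\Omega\ell}{\omega}\to
\begin{cases}
\ell(\ell-\chi-\chi_*),&\ell\text{ even},\\
\ell^2+\ell(\chi-\chi_*)+2j_0\chi,&\ell\text{ odd}.
\end{cases}
$$

The first limit is positive for even $\ell\ne0$, because $|\chi+\chi_*|<2$. The second is at least $1$ for $\chi\ge0$, and at least $1+2j_0\chi>0$ for $\chi<0$. This proves Eq. (19), and with it statements (a) and (b).

By (a), any finite collection of vorticities is stable simultaneously near $\mu=-(\lambda^2/2)(1-k^{-2})$, for every sufficiently large integer $k$. These states have small norms, so the result does not conflict with the instability of $S=6$ observed at $N=2$ in Ref. [4]. It shows that $S=5$ is not an upper limit for that model.

## V. Solitons in the 3D model

The extension to three dimensions was left open in Ref. [4]. We keep the Rashba coupling in the $(x,y)$ plane and the notation $r^2=x^2+y^2$, and consider

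$$
\begin{aligned}
i\partial_t\psi_\pm={}&-\tfrac12(\partial_x^2+\partial_y^2+\partial_z^2)\psi_\pm\pm\lambda D^\mp\psi_\mp\mp Z\psi_\pm\\
&+r^{-2S}e^{r^2+z^2}\left[(1+\zeta)|\psi_\pm|^2+(\gamma+\zeta)|\psi_\mp|^2\right]\psi_\pm,\qquad\zeta=\frac{z^2}{c^2+r^2},
\end{aligned} \tag{26}
$$

with $0<\gamma<1$, and with $c$ and $Z$ given by Eq. (5). There is no external trap, and all interactions are repulsive.

Let $\phi$ be the 2D soliton (4). The spinor

$$
\phi_{\rm 3D}=\phi(x,y)\,e^{-z^2/2} \tag{27}
$$

induces the potentials $V_\pm+z^2/2$. It is therefore an exact solution of Eq. (26), with chemical potential $\mu+1/2$.

The argument of Section II carries over with the weight $r^{-2S}e^{r^2+z^2}(1+\zeta)$ in the definition of $\mathcal X$, and with $r^2+z^2$ in place of $r^2$ in Eq. (2). The interaction energy remains a positive quadratic form in the densities. The operator in the criterion separates:

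$$
L_\Omega^{\rm 3D}=L_\Omega+\tfrac12(-\partial_z^2+z^2-1).
$$

The second term is nonnegative, and its kernel is spanned by $e^{-z^2/2}$. So Eq. (3) holds in 3D whenever it holds in 2D.

Consequently, *the 3D soliton (27) is nonlinearly stable for every $S$ under condition (7).* For $S=0$ the modulation is smooth, and the soliton is the unique ground state at its norm if $4\gamma\lambda^2>1-\gamma^2$.

## VI. Conclusion

The exact SV of Ref. [4] is the first member of a family that contains every vorticity, extends to every SO strength through a Zeeman term, and has a 3D counterpart. Under the explicit condition (7), these solitons are unique global minimizers of the energy at fixed norm and angular momentum, and they are nonlinearly stable. In the original anti-Gaussian model, every vorticity is nonlinearly stable in infinitely many intervals of the chemical potential, for all $\lambda>0$ and $0<\gamma\le1$.

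The stability conditions are sufficient, and we do not claim that they are necessary. In particular, we have not decided the stability of the exact SV of Ref. [4] for $0\le\gamma\le2-\sqrt3$. The closed-form states with $S\ge1$ require a modulation that is singular at $r=0$, and the 3D states require separately shaped self- and cross-repulsion. The windows of Section IV need neither, but they lie at small norms, and the threshold $\kappa_0$ has not been evaluated.

It remains to treat the immiscible case, $\gamma>1$, where the interaction energy is not convex in the densities, and the mixed modes, which are not eigenstates of $\hat M$.
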